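\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\ppp}{\mathfrak p}
\newcommand{\card}{\operatorname{card}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\mob}{\operatorname{mob}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\bigO}{\operatorname{O}}
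\newcommand{\ssm}{\smallsetminus}

\title{An elementary proof of the gap law\\ for complex Farey fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be an imaginary quadratic number field. Using homogeneous dynamics, R.~Sayous proved that the rescaled distance from a complex Farey fraction of $K$ to its nearest neighbour has an absolutely continuous limit law, given by an integral formula. We give a short elementary proof. The gap at $\frac ac$ is an explicit function of $c$ and of the inverse of $a$ modulo $c$, and one fourth moment computation equidistributes these inverses. We also show that the tail of the law is $\delta^{-4}+\bigO(\delta^{-5})$ for every $K$. This was known for the Gaussian and Eisenstein fields, and conjectured to fail for the others.
\end{abstract}

\section{Introduction}

The limit law of the gaps between real Farey fractions was found by R.~R.~Hall \cite{Hal70}. Statistics of this kind have since been studied with exponential sums \cite{ABCZ01}, with automorphic forms \cite{RZ17} and with homogeneous dynamics \cite{Mar13}. R.~Sayous \cite{Say25} took the third route to treat the fractions of an imaginary quadratic field. These lie in a $2$-dimensional torus, and the gap at a point is the distance to its nearest neighbour. The purpose of this paper is to prove the main results of \cite{Say25} by elementary arithmetic.

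We state the Gaussian case first and leave arbitrary fields to Section~\ref{sec:density}. Write $\pr:\CC\to\CC/\ZZ[i]$ for the projection, $dx$ for the Haar probability measure of this torus, and $\Delta_x$ for the Dirac mass at $x$. For $T\geq2$, set
$$
\G_T=\Big\{\pr\Big(\frac ac\Big): a,c\in\ZZ[i],\ 0<|c|\leq T\Big\},\qquad
\mu_T=\frac1{\card\G_T}\sum_{r\in\G_T}\Delta_{T^2\dist(r,\,\G_T\ssm\{r\})}.
$$
Let $A(z,r_1,r_2)=\{w\in\CC: r_1\leq|w-z|\leq r_2\}$, a closed annulus which may be empty.

\begin{theorem}[Sayous]\label{th:intro}
As $T\to+\infty$, the measures $\mu_T$ converge narrowly (hence vaguely) to an absolutely continuous probability measure $\mu$ on $[0,+\infty[\,$. Moreover:
\begin{itemize}
\item the support of $\mu$ is $[1,+\infty[\,$;
\item for every $\delta>0$,
$$
\mu([0,\delta])=2\int_0^{+\infty}dx\Big(\pr\Big(\bigcup_{\substack{p,q\in\ZZ[i]\\ p\neq0}}A\Big(\frac qp,\frac{e^s}\delta,\frac{e^{s/2}}{|p|}\Big)\Big)\Big)\,e^{-2s}\,ds\,;
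$$
\item $\mu(\,]\delta,+\infty[\,)=\delta^{-4}+\bigO(\delta^{-5})$ as $\delta\to+\infty$.
\end{itemize}
\end{theorem}

The only earlier proof that we know is the one in \cite{Say25}. It adapts the method of J.~Marklof \cite{Mar13} and starts from a joint equidistribution theorem of J.~Parkkonen and F.~Paulin \cite[Cor.~4.2]{PP22}. That theorem rests on the equidistribution of common perpendiculars, and so on the mixing of the geodesic flow on a Bianchi orbifold.

We use none of this. A change of basis shows that the rescaled gap at $\frac ac$ is $g(\frac{a^*}c,\frac T{|c|})$, where $a^*$ is the inverse of $a$ modulo $c$ and $g$ is an explicit function (Lemma~\ref{lem:gap}). A count in a finite ring shows that the pairs $(\frac ac,\frac{a^*}c)$ equidistribute (Lemma~\ref{lem:inverses}). So $\mu$ is the law of $g$, and its properties can be read off from $g$. Besides basic measure theory, Fourier series and the factorisation of ideals, the only fact quoted without proof is that the number $\sigma_0(n)$ of divisors of an integer $n$ is $\bigO_\varepsilon(n^\varepsilon)$ for every $\varepsilon>0$ \cite[Th.~315]{HW}.

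The plan has precedents in dimension one. Kloosterman sums are applied to the spacings of real Farey fractions in \cite{ABCZ01}, and Z.~Rudnick and X.~Zhang \cite{RZ17} reduce a gap problem to the joint distribution of $\frac ac$, $\frac dc$ and $c$ over the matrices of a Fuchsian group. For the link between modular inverses and rational points on horocycles, see \cite{Mar10} and \cite[\S2.1]{EMSS16}. Lemma~\ref{lem:inverses} is a classical type of statement, and we prove it by the fourth moment method of H.~D.~Kloosterman \cite{Klo26}, arranged so as to treat all moduli at once (see \cite{Nic19} for such moments over finite rings). The annuli in the formula for $\mu$ come from \cite{Say25}.

Theorem~\ref{th:main} and Corollary~\ref{cor:tail} below contain the general statements \cite[Th.~2.6 and Cor.~3.4]{Say25}, which allow any imaginary quadratic field and localise the convergence to a region of the torus. They give a little more: the support and the tail estimate of Theorem~\ref{th:intro} are the same for every field. This disproves the conjecture made on numerical grounds at the end of \cite[\S3]{Say25}.

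\section{Existence of the limiting gap density}\label{sec:density}

Let $K\subset\CC$ be an imaginary quadratic field of discriminant $D_K$. Its ring of integers is $\OK=\ZZ+\ZZ\omega$, where $\omega=\frac i2\sqrt{|D_K|}$ if $D_K$ is even and $\omega=\frac12+\frac i2\sqrt{|D_K|}$ otherwise. Let $\pr$ be the projection onto the torus $X=\CC/\OK$, and let $\lambda$ be the Haar probability measure of $X$. A pair $(a,c)\in\OK^2$ is \emph{coprime} if $a\OK+c\OK=\OK$. The \emph{complex Farey fractions of height at most $T$} form the set
$$
\F_T=\Big\{\pr\Big(\frac ac\Big):(a,c)\text{ coprime},\ 0<|c|\leq T\Big\}.
$$
For $T\geq2$ and a Borel set $\B\subset X$ which meets $\F_T$, put
$$
\mu_{T,\B}=\frac1{\card(\F_T\cap\B)}\sum_{r\in\F_T\cap\B}\Delta_{T^2\dist(r,\,\F_T\ssm\{r\})}.
$$
In the notation of \cite{Say25}, we have $T=e^{t/2}$ and $\lambda=\frac2{\sqrt{|D_K|}}\,dx$.

For nonzero $c\in\OK$, let $U_c$ be the unit group of $\OK/c\OK$, let $\varphi(c)=\card U_c$, and let $a^*$ be the inverse of $a\in U_c$. If $(a,c)$ is coprime, then $\{x\in\OK:x\frac ac\in\OK\}=c\OK$. Hence each point of $\F_T$ can be written $\pr(\frac ac)$, with $0<|c|\leq T$ and $a\in U_c$, in exactly $|\OK^\times|$ ways. We often omit $\pr$ from the notation.

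\subsection{Arithmetic description of the gaps}

\begin{defi}
For $z\in\CC$ and $R\geq1$, the \emph{gap function} is
$$
g(z,R)=\inf\Big\{\frac{R^2}{|z-q/p|}:(p,q)\text{ coprime},\ p\neq0,\ 0<|pz-q|\leq R\Big\},
$$
with $\inf\emptyset=+\infty$. It is $\OK$-periodic in $z$. We view it as a function on $\Omega=X\times[1,+\infty[\,$, a space that we endow with the probability measure $P=\lambda\otimes4R^{-5}dR$.
\end{defi}

Since $|p|\geq1$, we always have
\begin{equation}\label{eq:lower}
g(z,R)\geq R.
\end{equation}
A pair $(p,q)$ contributes a value at most $\delta$ exactly when $\frac{R^2}\delta\leq|z-\frac qp|\leq\frac R{|p|}$. This forces $R|p|\leq\delta$, and leaves finitely many pairs for a given $(z,R)$. So the infimum is attained whenever it is finite, and for every $\delta>0$,
\begin{equation}\label{eq:annuli}
g(z,R)\leq\delta\iff z\in\bigcup_{\substack{(p,q)\text{ coprime}\\ p\neq0}}A\Big(\frac qp,\frac{R^2}\delta,\frac R{|p|}\Big).
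\end{equation}

\begin{lemma}\label{lem:gap}
Let $0<|c|\leq T$, let $a\in U_c$ and $r=\pr(\frac ac)$. If $0<\delta<T^2$, then
$$
T^2\dist(r,\F_T\ssm\{r\})\leq\delta\iff g\Big(\frac{a^*}c,\frac T{|c|}\Big)\leq\delta.
$$
\end{lemma}

\begin{proof}
Lift $a$ to $\OK$ and choose $b,d\in\OK$ with $ad-bc=1$, so that $d$ lifts $a^*$. Put $z=\frac dc$ and $R=\frac T{|c|}$. The substitution
$$
(a',c')=(bp-aq,\ dp-cq)
$$
has determinant $1$, so it permutes the coprime pairs. It satisfies $c'=c(pz-q)$ and $ac'-a'c=p$. The conditions $0<|c'|\leq T$ and $\frac{a'}{c'}\neq\frac ac$ thus become $0<|pz-q|\leq R$ and $p\neq0$, and under them
$$
T^2\Big|\frac ac-\frac{a'}{c'}\Big|=\frac{T^2|p|}{|c|^2\,|pz-q|}=\frac{R^2}{|z-q/p|}.
$$
Hence $T^{-2}g(z,R)$ is the distance in $\CC$ from $\frac ac$ to the rest of $\pr^{-1}(\F_T)$. The other lifts of $r$ play no role, as they are at distance at least $1>\delta T^{-2}$.
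\end{proof}

\subsection{The asymptotics of gaps via modular inverses}

Let $\psi(z)=\exp(2\pi i\operatorname{Im}z/\operatorname{Im}\omega)$. If $m=m_1+m_2\omega$ with $m_1,m_2$ real, then $\psi(m)=e^{2\pi im_2}$ and $\psi(m\overline\omega)=e^{-2\pi im_1}$. So the character $z\mapsto\psi(mz)$ of $\CC$ is trivial on $\OK$ if and only if $m\in\OK$. It follows that the characters of $X$ are the maps $z\mapsto\psi(mz)$ with $m\in\OK$. It also follows that, for $x\in\OK$, the sum $\sum_{m\bmod c}\psi(\frac{mx}c)$ is $|c|^2$ if $c$ divides $x$, and $0$ otherwise.

\begin{lemma}\label{lem:inverses}
For every fixed $(m,n)\in\OK^2\ssm\{(0,0)\}$, as $|c|\to+\infty$,
$$
S_c(m,n):=\sum_{a\in U_c}\psi\Big(\frac{ma+na^*}c\Big)=o(\varphi(c)).
$$
Equivalently, by Weyl's criterion, the points $(\frac ac,\frac{a^*}c)$ with $a\in U_c$ equidistribute in $X^2$.
\end{lemma}

\begin{proof}
By symmetry, assume that $m\neq0$. We work in the ring $\OK/c\OK$, of cardinality $N=|c|^2$. On this ring, multiplication by a nonzero $k\in\OK$ has a cokernel, hence also a kernel, of size at most $|k|^2$. Let $\tau$ be the number of ideals dividing $c$.

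For $u\in U_c$, the change of variable $a\mapsto ua$ gives $S_c(mu,nu^*)=S_c(m,n)$, and $mu$ takes at least $\varphi(c)/|m|^2$ values modulo $c$. By orthogonality of characters,
$$
\frac{\varphi(c)}{|m|^2}\,|S_c(m,n)|^4\leq\sum_{m',n'\bmod c}|S_c(m',n')|^4=N^2J,
$$
where $J$ is the number of $(x,y,x',y')\in U_c^4$ such that
$$
x+y=x'+y'\qquad\text{and}\qquad x^*+y^*=(x')^*+(y')^*.
$$
Multiplying the second equation by $xyx'y'$ and eliminating $y'$ with the first one, we get
$$
(x+y)(x'-x)(x'-y)=0.
$$
There is thus a factorisation $c\OK=\aaa_1\aaa_2\aaa_3$ such that the three factors lie in $\aaa_1$, $\aaa_2$ and $\aaa_3$ respectively. There are at most $\tau^2$ factorisations, and each allows $N^3/N=N^2$ triples of factors. Such a triple determines $2x$, so it comes from at most $4$ solutions. Hence $J\leq4\tau^2N^2$.

Now $\varphi(c)=N\prod_{\ppp\mid c}(1-\frac1{\Nm\ppp})\geq N/\tau$, where $\Nm$ is the norm of ideals. Therefore
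$$
\Big|\frac{S_c(m,n)}{\varphi(c)}\Big|^4\leq\frac{4|m|^2\tau^2N^4}{\varphi(c)^5}\leq\frac{4|m|^2\tau^7}N.
$$
At most $\sigma_0(\ell)$ ideals have a given norm $\ell$, so $\tau\leq\sigma_0(N)^2=\bigO_\varepsilon(N^\varepsilon)$, and the right-hand side tends to $0$.
\end{proof}

\begin{corollary}\label{cor:triples}
As $T\to+\infty$, the sum $\Phi(T)=\sum_{0<|c|\leq T}\varphi(c)=|\OK^\times|\card\F_T$ is asymptotic to a positive multiple of $T^4$, and the probability measures
$$
\nu_T=\frac1{\Phi(T)}\sum_{0<|c|\leq T}\ \sum_{a\in U_c}\Delta_{(a/c,\ a^*/c,\ T/|c|)}
$$
converge narrowly to $\lambda\otimes P$ on $X\times\Omega$.
\end{corollary}

\begin{proof}
The first claim is Mertens' formula for $K$ (see \cite{Gro79}), whose usual proof we recall. With $\mob$ denoting the M\"obius function on nonzero ideals,
$$
\frac{\Phi(T)}{T^4}=\sum_\aaa\frac{\mob(\aaa)}{\Nm\aaa}\ \Big(\frac1{T^2}\sum_{c\in\aaa,\ |c|\leq T}\Big|\frac cT\Big|^2\Big).
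$$
The bracket is a Riemann sum, which tends to $\pi/(\sqrt{|D_K|}\,\Nm\aaa)$. The points of $\aaa$ are $\sqrt{\Nm\aaa}$-separated, so the bracket vanishes if $T^2<\Nm\aaa$ and is at most $9/\Nm\aaa$ otherwise. By dominated convergence, $\Phi(T)/T^4\to\pi/(\sqrt{|D_K|}\,\zeta_K(2))>0$.

In particular $\nu_T(\{R\geq x\})=\Phi(T/x)/\Phi(T)\to x^{-4}=P(\{R\geq x\})$ for all $x\geq1$. Now consider a test function $(r,z,R)\mapsto\psi(mr+nz)h(R)$, with $m,n\in\OK$ and $h$ continuous with compact support. If $(m,n)=(0,0)$, its integral for $\nu_T$ has the required limit by what we just saw. Otherwise the integral is
$$
\frac1{\Phi(T)}\sum_{0<|c|\leq T}S_c(m,n)\,h\Big(\frac T{|c|}\Big),
$$
which tends to $0$ by Lemma~\ref{lem:inverses}, again as required. These test functions span a dense subspace of $C_0(X\times\Omega)$. So $\nu_T\to\lambda\otimes P$ vaguely, and also narrowly since the limit has mass $1$.
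\end{proof}

We can now prove the main theorem. For $s\geq0$ and $\delta>0$, set
$$
f_s(\delta)=\lambda\Big(\pr\Big(\bigcup_{\substack{(p,q)\text{ coprime}\\ p\neq0}}A\Big(\frac qp,\frac{e^s}\delta,\frac{e^{s/2}}{|p|}\Big)\Big)\Big)=\lambda\big(\{z\in X:g(z,e^{s/2})\leq\delta\}\big),
$$
where the second equality is Equation \eqref{eq:annuli}.

\begin{theorem}\label{th:main}
The function $g$ is finite $P$-almost everywhere, and its law $\mu=g_*P$ is an absolutely continuous probability measure. For every Borel set $\B\subset X$ with $\lambda(\B)>0$ and $\lambda(\partial\B)=0$, the measures $\mu_{T,\B}$ converge narrowly to $\mu$ as $T\to+\infty$. Moreover $\mu([0,1])=0$, $\supp\mu=[1,+\infty[\,$, and for every $\delta>0$,
\begin{equation}\label{eq:cdf}
\mu([0,\delta])=2\int_0^{+\infty}f_s(\delta)\,e^{-2s}\,ds.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Convergence.} Fix $\delta>0$ and let $E=\{g\leq\delta\}\subset\Omega$. In Equation \eqref{eq:annuli}, only the pairs with $|p|\leq\delta$ matter, and after projection to $X$ only the class of $q$ modulo $p$ matters. So $E$ is a finite union of projections of compact sets $\{(z,R):\frac{R^2}\delta\leq|z-\frac qp|\leq\frac R{|p|}\}$. At each level $R$, its boundary lies in the projection of finitely many circles, hence $P(\partial E)=0$. By Lemma~\ref{lem:gap} (for $T$ large) and Corollary~\ref{cor:triples},
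\begin{equation}\label{eq:conv}
\mu_{T,\B}([0,\delta])=\frac{\nu_T(\B\times E)}{\nu_T(\B\times\Omega)}\ \underset{T\to+\infty}{\longrightarrow}\ P(\{g\leq\delta\}).
\end{equation}

For $T^2>\delta$, consider the open disks of radius $\delta/(2T^2)$ centred at the points of $\F_T$ whose rescaled gap exceeds $\delta$. They are embedded in $X$ and pairwise disjoint, so there are $\bigO(T^4/\delta^2)$ of them. As $\card\F_T$ has order $T^4$, Equation \eqref{eq:conv} with $\B=X$ gives $P(\{g>\delta\})=\bigO(\delta^{-2})$. Thus $g$ is finite almost everywhere, and \eqref{eq:conv} says that $\mu_{T,\B}\to\mu$ narrowly. The change of variable $R=e^{s/2}$ turns $4R^{-5}dR$ into $2e^{-2s}ds$, which gives \eqref{eq:cdf}.

\emph{Support.} By Equation \eqref{eq:lower}, $g>1$ almost everywhere, so $\mu([0,1])=0$. Let $1\leq\alpha<\beta$. If $\alpha<R<\beta$ and $z\in A(0,R^2/\beta,R)$, then $\alpha<g(z,R)\leq\beta$ by \eqref{eq:lower} and \eqref{eq:annuli}. These annuli have positive area, so $\mu(\,]\alpha,\beta])>0$.

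\emph{Absolute continuity.} Let $Z\subset[1,+\infty[$ be a negligible Borel set, and fix $R$. If $g(z,R)\in Z$, then $R^2/|z-\sigma|\in Z$ for some $\sigma\in K$, since the infimum is attained. For each $\sigma$, polar coordinates show that this confines $z$ to a negligible set. As $K$ is countable, Fubini's theorem gives $\mu(Z)=0$.
\end{proof}

\begin{remark}
In \cite[Th.~2.6]{Say25}, the value $\mu([0,\delta])$ is written $1-2\int_0^{+\infty}\lambda(Y_s)e^{-2s}ds$. Here $Y_s$ is the set of $z\in X$ for which exactly $|\OK^\times|$ of the vectors $(e^{s/2}p,\,e^{-s/2}(pz-q))$, with $(p,q)$ coprime, lie in the cone $\{(x,y)\in\CC^2:0<|y|\leq1,\ |x|\leq\delta|y|\}$. The $|\OK^\times|$ vectors with $p=0$ always lie in it, and some other vector does if and only if $g(z,e^{s/2})\leq\delta$. So the two formulas agree.

When $\OK=\ZZ[i]$, we may cancel common factors. This shows that $\G_T=\F_T$. It also shows that coprimality may be dropped in the definition of $f_s$, since cancelling only enlarges an annulus. We have thus proved Theorem~\ref{th:intro} except for its last point.
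\end{remark}

\section{Tails for every discriminant}

We have $g\geq R$ and $P(\{R>\delta\})=\delta^{-4}$ for $\delta\geq1$. To find the tail of $\mu$, it only remains to bound $g$ from above. Set $R_0=\max\{2,|\omega|\}$.

\begin{lemma}\label{lem:upper}
\leavevmode
\begin{itemize}
\item If $R\geq R_0$, then $g(z,R)\leq R+2$ for every $z$.
\item There is a constant $M_K\geq1$ such that $g(z,R)\leq M_KR^2$ on $\Omega$. For $D_K=-4$ and $D_K=-3$, one can take $M_K=2$.
\end{itemize}
\end{lemma}

\begin{proof}
By periodicity, we may assume that $|z|\leq\frac{1+|\omega|}2\leq|\omega|$.

\smallskip
$\bullet$ Let $q$ be the largest element of $\ZZ$ with $|z-q|\leq R$. Then $|z-q|>R-1$, and the pair $(1,q)$ gives $g(z,R)\leq\frac{R^2}{R-1}\leq R+2$.

\smallskip
$\bullet$ The definition of $g$ gives $g(z,R)\leq R^2g(z,1)$, so it suffices to bound $g(z,1)$. Suppose first that $D_K=-4$ or $-3$, so that $|z|\leq1$. Take $q=0$ if $|z|\geq\frac12$. Otherwise, take a unit $q$ making an angle at most $\frac\pi4$ with $z$ (any unit if $z=0$). In both cases $\frac12\leq|z-q|\leq1$, hence $g(z,1)\leq2$. This is all that Theorem~\ref{th:intro} requires.

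Now let $K$ be arbitrary. Apply the pigeonhole principle to the points $\pr(vz)$ with $v\in\OK$ and $|v|\leq Q/2$. This gives a constant $C>0$, depending only on $K$, such that for every $Q\geq2$ there are $u,v\in\OK$ with
$$
0<|v|\leq Q\qquad\text{and}\qquad|vz-u|\leq C/Q.
$$
By Lemma~\ref{lem:inverses} and the compactness of $X$, we can fix $Q$, depending only on $K$, with the following property: whenever $|c|\geq Q$, every disk of radius $\frac1{8C}$ in $\CC$ contains a fraction $\frac ac$ with $(a,c)$ coprime. Take $u,v$ as above for this $Q$, and a multiple $c$ of $v$ with $Q\leq|c|\leq2Q$.

By the Chinese remainder theorem, choose $k_0\in\OK$ such that $1+k_0u$ lies in every prime ideal which divides $c$ but not $u$. Call $k\in\OK$ \emph{good} if $(k-k_0,c)$ is coprime. Then every disk of radius $\frac Q{4C}$ contains a good element. If $k$ is good, the pair
$$
(p,q)=(kv,\ 1+ku)
$$
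is coprime. Indeed, a common prime divisor would divide neither $k$ nor $u$. It would therefore divide $v$, hence $c$, hence $q-(1+k_0u)=(k-k_0)u$, which is impossible.

Write $vz-u=\theta\xi C/Q$ with $0\leq\theta\leq1$ and $|\xi|=1$. Choose a good $k$ such that $w=k\xi C/Q$ satisfies $|w-\frac12|\leq\frac14$. Then $0<|p|\leq Q^2/C$ and $pz-q=\theta w-1$. This last point lies on the segment from $-1$ to $w-1$, hence in the closed unit disk. Its modulus is at least $\frac14$, since $|w|\leq\frac34$. Thus $g(z,1)\leq|p|/|pz-q|\leq4Q^2/C$.
\end{proof}

\begin{remark}
The second point says that $X$ is covered by finitely many of the closed disks $|pz-q|\leq1$, even after a small neighbourhood of its centre is removed from each of them. It is a variant of the finiteness of Bianchi's fundamental polyhedron \cite{Swa71}. The idea of controlling that polyhedron through the gaps between integers prime to a given ideal appears in the work of D.~E.~Martin \cite{Mtn21}.
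\end{remark}

\begin{corollary}\label{cor:tail}
For every imaginary quadratic field $K$ and every $\delta\geq M_KR_0^2$, we have
$$
\frac1{\delta^4}\leq\mu(\,]\delta,+\infty[\,)\leq\frac1{(\delta-2)^4}
\qquad\text{and}\qquad
\int_0^{2\ln|\omega|}(1-f_s(\delta))\,e^{-2s}\,ds=0.
$$
In particular, $\mu(\,]\delta,+\infty[\,)=\delta^{-4}+\bigO(\delta^{-5})$ in this range, with an absolute implied constant.
\end{corollary}

\begin{proof}
If $R\leq R_0$, then $g(z,R)\leq\delta$ by the second point of Lemma~\ref{lem:upper}. So $f_s(\delta)=1$ whenever $e^{s/2}\leq R_0$, and the integral vanishes. With the first point and Equation \eqref{eq:lower}, we also get
$$
\{R>\delta\}\subset\{g>\delta\}\subset\{R>\delta-2\}.
$$
The outer sets have measures $\delta^{-4}$ and $(\delta-2)^{-4}$, since $\delta\geq4$.
\end{proof}

For $K=\QQ(i)$ these bounds hold for all $\delta\geq8$, and the proof of Theorem~\ref{th:intro} is complete. For general $K$, the estimate \cite[Cor.~3.4]{Say25} reads, as $\delta\to+\infty$,
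$$
\frac1{\delta^4}\leq\mu(\,]\delta,+\infty[\,)-2\int_0^{2\ln|\omega|}(1-f_s(\delta))\,e^{-2s}\,ds\leq\frac1{\delta^4}+\bigO\Big(\frac{|\omega|}{\delta^5}\Big),
$$
and it follows from Corollary~\ref{cor:tail}. The conjecture in \cite[\S3]{Say25} is that this integral is not negligible compared with $\delta^{-4}$ when $|\omega|>1$. In fact it is zero beyond a threshold which depends on $K$.

\section{Further questions}

Corollary~\ref{cor:tail} leaves two quantitative points open. The first is the growth with $|D_K|$ of the best constant $M_K=\sup_zg(z,1)$, which controls the range in which we obtain the tail estimate. The methods of \cite{Mtn21} may be relevant here.

The second is the true order of $\mu(\,]\delta,+\infty[\,)-\delta^{-4}$. Our bound $g\leq R+2$ uses a single row of the lattice $\OK$. A sharp answer should involve the probability that a thin annulus of large radius, with a random centre, contains no point of $\OK$.

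\end{document}
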